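\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{qn}[thm]{Question}

\newcommand{\Lo}{\textsf{LOCAL}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Distributed coloring in minor-closed classes]{Distributed coloring in minor-closed classes with a constant number of extra colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy

\begin{abstract}
Planar graphs are 4-colorable, but a fast distributed algorithm needs five colors for them. We show that the cost of locality is bounded by an absolute constant in every minor-closed class. If all graphs of such a class are $h$-colorable, then a deterministic distributed algorithm colors its $n$-vertex graphs with $h+27$ colors in $O(\log n)$ rounds. The number of colors is optimal up to the additive constant, and the number of rounds is optimal whenever the class contains all forests. For $K_t$-minor-free graphs with $t$ large, the previous bound, due to Moore, Postle and Turner, was at least 13 times the largest choice number of these graphs. In the list-coloring setting we reduce this factor to $\frac32+o(1)$. We also show that a graph is $(h+27)$-colorable as soon as its balls of logarithmic radius belong to the class.
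\end{abstract}
\maketitle

\section{Introduction}

\subsection{Coloring minor-closed classes}

Aboulker, Bonamy, Bousquet and Esperet~\cite{ABBE} asked how closely an efficient distributed algorithm can approach the existential bounds of graph coloring. Their main example was the class of planar graphs. They colored these graphs with 6 colors in $O(\log^3 n)$ rounds, and proved that 4 colors cannot be reached in $o(n)$ rounds. Postle~\cite{Pos} then showed that 5 colors can be reached in $O(\log n)$ rounds. For planar graphs, locality thus costs exactly one color.

This paper considers the same question in an arbitrary minor-closed class. The chromatic number of such a class is usually unknown, and it can be much smaller than its degeneracy. So we have no greedy argument, and in general no proof of the optimal bound, to turn into an algorithm. We show that none is needed: every existential bound for the class, however it is proved, is matched in $O(\log n)$ rounds with at most 27 additional colors.

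\subsection{Definitions}

Graphs are finite and simple unless stated otherwise, and $[k]=\{1,\ldots,k\}$. For $U\subseteq V(G)$, we write $N(U)$ for the set of vertices outside $U$ with a neighbor in $U$. The set $U$ is \emph{connected} if it is non-empty and $G[U]$ is connected.

A class $\G$ is \emph{minor-closed} if it contains all minors of its members, and \emph{proper} if it does not contain all graphs. For such a class, let $\chi(\G)$, $\ch(\G)$ and $\eta(\G)$ be the largest chromatic number, choice number and clique number of a graph in $\G$. These are finite, and $\eta(\G)\le\chi(\G)\le\ch(\G)$. For the class of $K_t$-minor-free graphs we denote the first two by $\chi_t$ and $\ch_t$.

We work in the \Lo\ model~\cite{Lin}. The vertices have distinct identifiers in $[n]$, know $n$, and exchange messages of arbitrary size with their neighbors in synchronous rounds. In the \emph{$k$-list-coloring} problem, each vertex is also given a list of $k$ colors from which its color must be chosen.

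\subsection{Previous results}

In general, a small chromatic number is of little help to a distributed algorithm. Even bipartite graphs need a polynomial number of rounds to be colored with any constant number of colors~\cite{CR}. Sparseness does help: the algorithm of Barenboim and Elkin~\cite{BE} colors $K_t$-minor-free graphs with $O(t\sqrt{\log t})$ colors in $O(\log n)$ rounds, for fixed $t$.

The closest work to ours is by Moore, Postle and Turner~\cite{MPT}. They list-color $K_t$-minor-free graphs in $O(\log n)$ rounds from lists of size $t$ when $t\le5$, and from lists of size
\begin{equation}\label{eq:mpt}
13\max\left\{\ch_t,\left\lceil\tfrac{31}{2}(t-1)\right\rceil\right\}
\end{equation}
when $t$ is large. They also proposed the \emph{Local Hadwiger's Conjecture}: an $n$-vertex graph whose balls of radius $c_t\log n$ are $K_t$-minor-free is $t$-colorable. This is one color more than Hadwiger's conjecture predicted for $\chi_t$. They proved this statement for $t\le 5$, and with \eqref{eq:mpt} in place of $t$ for large $t$.

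Hadwiger's conjecture was recently disproved~\cite{OAI}. It is now known that $\chi_t$ and $\ch_t$ are linear in $t$, and that $\chi_t\ge(\frac32-o(1))t$; see~\cite{PW} for an account. So the local conjecture fails as stated. The question behind it remains: how many colors beyond $\chi_t$ does locality cost?

\subsection{Reducible sets}

Fix a proper minor-closed class $\G$, and write
$$h=\chi(\G),\qquad \eta=\eta(\G),\qquad k=h+27.$$
Let $D$ be a non-empty set of vertices of a graph $G$, and let $c\colon V(G)\setminus D\to[k]$ be any map, not necessarily a proper coloring. A \emph{completion} of $c$ is an extension to a map $V(G)\to[k]$ in which no edge with an end in $D$ is monochromatic. We say that $D$ is \emph{reducible} if
\begin{itemize}
\item[(R1)] every vertex of $D$ has at most $\eta+19$ neighbors outside $D$, and
\item[(R2)] every map $c\colon V(G)\setminus D\to[k]$ has a completion.
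\end{itemize}
Reducibility depends only on the edges with an end in $D$. Each component of a reducible set is again reducible.

Condition (R2) is a version for ordinary coloring of the deletable subgraphs of~\cite{Pos,MPT}. Condition (R1) is only used for list-coloring. It says that $D$ is an island in the sense of Esperet and Ochem~\cite{EO}. Dvo\v{r}\'ak and Norin~\cite{DN} found the optimal islands in minor-closed classes of bounded treewidth, and announced a sequel on $K_t$-minor-free graphs.

\subsection{Our results}

\begin{thm}[Main result]\label{thm:main}
For every proper minor-closed class $\G$, there are deterministic distributed algorithms that, given an $n$-vertex graph $G\in\G$, find in $O(\log n)$ rounds
\begin{enumerate}
\item a coloring of $G$ with $\chi(\G)+27$ colors;
\item a $(\ch(\G)+\eta(\G)+19)$-list-coloring of $G$.
\end{enumerate}
\end{thm}

Let us comment on the tightness of the first item. For every class, $\chi(\G)$ colors are necessary regardless of the number of rounds. The constant 27 cannot be replaced by 0, as shown by forests~\cite{Lin} and by planar graphs~\cite{ABBE}. We expect that it can be replaced by 1, but we do not prove this. Finally, coloring trees with any constant number of colors takes $\Omega(\log n)$ rounds~\cite{Lin}, so the round complexity is optimal whenever $\G$ contains all forests. The constant hidden in the round complexity depends on $\G$ and is very large.

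Theorem~\ref{thm:main} follows from a purely graph-theoretic statement.

\begin{thm}\label{thm:linear}
For every proper minor-closed class $\G$ there is a constant $K$ such that if $G\in\G$ and $B\subseteq V(G)$ meets every reducible set of $G$, then $|V(G)|\le K|B|$.
\end{thm}

Section~\ref{sec:cons} gives some consequences of these theorems. Section~\ref{sec:overview} describes the algorithm and outlines the proof of Theorem~\ref{thm:linear}, which is carried out in Sections~\ref{sec:chain} and~\ref{sec:linear}.

\section{Consequences of our main result}\label{sec:cons}

We start with the case of an excluded clique.

\begin{cor}
For every $t$, the $n$-vertex $K_t$-minor-free graphs can be $(\chi_t+27)$-colored, and $(\ch_t+t+18)$-list-colored, deterministically in $O(\log n)$ rounds.
\end{cor}

Steiner~\cite{Ste} proved that $\ch_t\ge(2-o(1))t$, so the second bound is at most $(\frac32+o(1))\ch_t$. Both bounds improve on~\eqref{eq:mpt}. For $t\le 5$, the exact results of~\cite{MPT} remain better.

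The next consequence, applied to $K_t$-minor-free graphs, shows that the Local Hadwiger's Conjecture becomes true when $t$ colors are replaced by $\chi_t+27$ colors. The deduction is the ball-growing argument of~\cite{PT,MPT}.

\begin{cor}\label{cor:local}
For every proper minor-closed class $\G$ there is a constant $\gamma$ with the following property. If $G$ has $n\ge2$ vertices and each ball of radius $\lceil\gamma\log n\rceil$ in $G$ induces a graph of $\G$, then $\chi(G)\le\chi(\G)+27$ and $\ch(G)\le\ch(\G)+\eta(\G)+19$.
\end{cor}

\begin{proof}
Choose $\gamma$ so that $r=\lceil\gamma\log n\rceil$ satisfies $(1+1/K)^r>n$. Any coloring extends to a reducible set $D$. For ordinary coloring this is (R2). For list-coloring, (R1) leaves $\ch(\G)$ colors at each vertex of $D$, which suffices if $G[D]\in\G$. By induction, it is thus enough to find a reducible set inducing a graph of $\G$ in each non-empty induced subgraph $G'$ of $G$.

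Let $B_i$ be the ball of radius $i$ around some vertex of $G'$. For $1\le i\le r$ we have $G'[B_i]\in\G$, and a reducible set of $G'[B_i]$ contained in $B_{i-1}$ is also reducible in $G'$. If there is no such set for any $i$, then Theorem~\ref{thm:linear} gives $|B_i|\le K|B_i\setminus B_{i-1}|$. Hence $|B_i|\ge(1+1/K)|B_{i-1}|$ for all $i\le r$, and $|B_r|>n$, a contradiction.
\end{proof}

Postle and Thomas~\cite{PT} proved that on a fixed surface, the obstructions to extending a precoloring to a 5-coloring have linear size. We obtain a counterpart in every minor-closed class.

\begin{cor}
For every $G\in\G$ and $B\subseteq V(G)$, there is a set $W\supseteq B$ of at most $K|B|$ vertices such that every $(\chi(\G)+27)$-coloring of $G[W]$ extends to $G$.
\end{cor}

\begin{proof}
Delete reducible sets disjoint from $B$ as long as possible, and let $W$ be the set of remaining vertices. Now apply Theorem~\ref{thm:linear} and (R2).
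\end{proof}

\section{Overview of the proof of Theorem~\ref{thm:main}}\label{sec:overview}

From now on $\G$ is fixed, and all constants may depend on it. As in~\cite{ABBE}, the algorithm repeatedly removes a constant fraction of the vertices, and then colors the removed sets in reverse order. We follow Postle's implementation~\cite{Pos} of this scheme.

We need one standard fact. For every $\varepsilon>0$ there is a constant $C$ such that each $n$-vertex graph $G\in\G$ has a set $X$ of at most $\varepsilon n$ vertices for which every component of $G-X$ has at most $C$ vertices, all of degree at most $C$ in $G$. This follows from the separator theorem of Alon, Seymour and Thomas~\cite{AST} and the bounded average degree of $\G$; see~\cite{Pos}.

Fix $C$ for $\varepsilon=1/(2K)$, where $K$ is given by Theorem~\ref{thm:linear}. Borrowing a term from~\cite{ABBE}, we call a vertex \emph{happy} if it lies in a connected reducible set of at most $C$ vertices, all of degree at most $C$. The following argument is the one used for islands in~\cite{DN}.

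\begin{lem}\label{lem:happy}
Every $n$-vertex graph $G\in\G$ has at least $n/(2K)$ happy vertices.
\end{lem}

\begin{proof}
Take $X$ as above. Every component of a reducible set disjoint from $X$ consists of happy vertices. So $X$ together with the happy vertices meets all reducible sets, and this union has size at least $n/K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G_1=G$, let $R_i$ be the set of happy vertices of $G_i$, and let $G_{i+1}=G_i-R_i$. In $O(1)$ rounds, each vertex $v$ of $G_i$ can decide whether it is happy and, if so, select a set $D_v\ni v$ witnessing this. Note that $D_v\subseteq R_i$. By Lemma~\ref{lem:happy}, no vertex is left after $O(\log n)$ phases.

Each graph $G[R_i]$ has maximum degree at most $C$. Simultaneously for all $i$, we partition $R_i$ into $O(1)$ classes so that vertices of the same class are at distance more than $2C$ in $G[R_i]$. This takes $O(\log^*n)$ rounds~\cite{Lin}. The sets $D_v$ selected within one class are pairwise disjoint and non-adjacent.

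Suppose that $G_{i+1}$ is properly colored. Give arbitrary colors to the vertices of $R_i$, and process the classes of $R_i$ in turn. Each vertex $v$ of the current class uses (R2) to recolor $D_v$ so that no edge of $G_i$ with an end in $D_v$ is monochromatic. This creates no new monochromatic edge in $G_i$. After $O(1)$ rounds all classes have been processed, and $G_i$ is properly colored. The first item follows.

For the second item we proceed in the same way, using colors from the lists. By (R1), each vertex of $D_v$ has at least $\ch(\G)$ colors in its list that do not appear on its neighbors in $G_i-D_v$. So $D_v$ can again be recolored.
\end{proof}

It remains to prove Theorem~\ref{thm:linear}. We call a non-empty set $D\subseteq V(G)$ \emph{strongly reducible} if
\begin{itemize}
\item[(S1)] every vertex of $D$ has at most $\eta+7$ neighbors outside $D$, and
\item[(S2)] every map $c\colon V(G)\setminus D\to[k]$ has a completion in which at most $h+8$ colors appear on the neighborhood of each vertex of $D$.
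\end{itemize}
A \emph{$w$-chain of length $n$} is a sequence $U_0\subsetneq U_1\subsetneq\cdots\subsetneq U_n$ of vertex sets with $|N(U_i)|\le w$ for all $i$. The heart of the proof is the following lemma.

\begin{lem}\label{lem:chain}
For every $w$ there is an integer $\lambda$ such that for every $w$-chain $U_0,\ldots,U_\lambda$ in a graph of $\G$, the set $U_\lambda$ contains a strongly reducible set.
\end{lem}

The idea is to take the part $D$ of the graph between two separators of the chain. We use the rest of the chain to contract each separator into a clique, apart from some vertices that are well spread out. The resulting minor lies in $\G$, so it has an $h$-coloring, about which we need to know nothing. Spare colors then let us permute this coloring gradually from one end of $D$ to the other, and repair it near the vertices that were left out.

A large graph of $\G$ need not contain a long chain. However, the Graph Minor Structure Theorem will provide one after we delete some shortest paths in a surface. The colors left unused in (S2) pay for putting these paths back.

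\section{Long chains contain reducible sets -- Proof of Lemma~\ref{lem:chain}}\label{sec:chain}

We use the value of $\chi(\G)$ through the following observation, which is a classic device in the study of Hadwiger's conjecture.

\begin{obs}\label{obs:clique}
Let $D\subseteq V(G)$ and $T,T'\subseteq V(G)\setminus D$. Suppose that the graph obtained from $G[D\cup T\cup T']$ by turning each of $T$ and $T'$ into a clique is in $\G$. Then $|T|,|T'|\le\eta$. Moreover, for every $c\colon T\cup T'\to[k]$ there are a map $\psi\colon D\cup T\cup T'\to[h]$ and injections $\iota,\iota'\colon[h]\to[k]$ such that
\begin{itemize}
\item no edge of $G[D\cup T\cup T']$ with an end in $D$ is monochromatic in $\psi$, and
\item $c=\iota\circ\psi$ on $T$ and $c=\iota'\circ\psi$ on $T'$.
\end{itemize}
\end{obs}

\begin{proof}
The first assertion is clear. Contract all edges of the two cliques whose ends have the same value of $c$, take an $h$-coloring of the resulting graph, and let $\psi$ be its pullback. Two vertices of the same clique have the same value of $\psi$ if and only if they have the same value of $c$. This gives $\iota$ and $\iota'$.
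\end{proof}

We first treat many pieces attached to a common small set.

\begin{lem}\label{lem:petals}
Let $G\in\G$, and let $A$ be a set of at most $a$ vertices. Among any $2^a(a^2+1)$ pairwise disjoint connected sets $D\subseteq V(G)\setminus A$ with $|N(D)\setminus A|\le7$, one is strongly reducible.
\end{lem}

\begin{proof}
At least $a^2+1$ of the sets have the same neighborhood $T$ in $A$. Let $D$ be one of them. For each pair of vertices of $T$, contract a different one of the others into a vertex of the pair. This turns $T$ into a clique, so Observation~\ref{obs:clique} applies with $T'=T$, and (S1) follows.

Given $c$, color $D$ by $\iota\circ\psi$. For each color $\beta\in\iota([h])$ that appears on $N(D)\setminus A$, replace $\beta$ throughout $D$ by a color outside $\iota([h])\cup c(N(D))$, using distinct replacements for distinct $\beta$. Each color of $N(D)\setminus A$ accounts for one color outside $\iota([h])$, namely itself or its replacement. So there are enough colors, and we obtain a completion with at most $h+7$ colors on $D\cup N(D)$.
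\end{proof}

In a general chain we build the cliques by sliding tokens on an auxiliary graph, a method used by Fr\"ohlich, Kawarabayashi, M\"uller, Pott and Wollan~\cite{FKMPW} to find linkages. Tokens occupy distinct vertices, and a \emph{move} slides one token to an adjacent empty vertex. We need the initially empty vertices to be well spread out.

\begin{lem}\label{lem:tokens}
Every connected graph $\Gamma$ has a set $L$ of vertices such that
\begin{enumerate}
\item for all $x\in L$ and $d\ge0$, at most $2d+1$ vertices of $L$ are within distance $d$ of $x$, and
\item if a token is placed on each vertex outside $L$, then there is a sequence of moves during which each token visits every vertex, and any two tokens are adjacent at some moment.
\end{enumerate}
\end{lem}

\begin{proof}
If $\Gamma$ is a path or a cycle, take $L=V(\Gamma)$. Otherwise, consider a breadth-first search tree rooted at a vertex $r$ of degree at least 3. Let $L$ be the vertex set of a longest root-to-leaf path. This is a shortest path of $\Gamma$, so (1) holds. Let $s_1,s_2\notin L$ be two children of $r$.

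Let $s\in\{s_1,s_2\}$, and let $u\notin L$ be outside the subtree rooted at $s$. We claim that the tokens on $u$ and $s$ can be exchanged, with all other tokens returning to their places. The vertex $u$ and its ancestors outside $L$ form a path $P$ hanging from some $z\in L$. By the choice of $L$, at least $|V(P)|$ vertices of $L$ lie strictly below $z$. Slide the tokens of $P-u$, starting with the highest, as far down $L$ as they go, and then do the same with the token on $s$. All these tokens are now strictly below $z$, so the token on $u$ can travel to $s$. Finally, slide the parked tokens back to $P$ in reverse order. This proves the claim.

These transpositions form a connected graph on $V(\Gamma)\setminus L$, so every permutation of the tokens can be realized. In particular, any token can be brought to any vertex outside $L$, and from $s_1$ it can visit $L$ and come back. Any two tokens can be brought to $s_1$ and $s_2$, and they become adjacent when one of them visits $r$.
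\end{proof}

We also need to make a chain linked. Arguments of this type are standard; see~\cite{KNTW,DN}.

\begin{lem}\label{lem:linked}
For all $w$ and $n$ there is an integer $\lambda$ with the following property. Given a $w$-chain $U_0,\ldots,U_\lambda$ in a graph $G$, there are $w'\le w$ and a $w'$-chain $U'_0,\ldots,U'_n$ with $U'_n\subseteq U_\lambda$ such that $G$ has $w'$ disjoint paths from $N(U'_0)$ to $N(U'_n)$.
\end{lem}

\begin{proof}
We use induction on $w$, the case $w=0$ being trivial. Let $j=i+n\le\lambda$. The graph $G'=G[(U_j\cup N(U_j))\setminus U_i]$ contains $N(U_i)$ and $N(U_j)$. If it has $w$ disjoint paths between these two sets, we are done. Otherwise, by Menger's theorem, some set $Y$ of fewer than $w$ vertices meets all such paths. Let $U$ be the union of $U_i$ and of the components of $G'-Y$ that meet $N(U_i)$. These components avoid $N(U_j)$, so $U_i\subseteq U\subseteq U_j$ and $N(U)\subseteq Y$. Doing this for $i=0,n+1,2(n+1),\ldots$ gives a long $(w-1)$-chain, to which the induction hypothesis applies.
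\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
\emph{Step 1: making the chain homogeneous.}
By Lemma~\ref{lem:linked}, after possibly decreasing $w$, we may consider a $w$-chain $U_0,\ldots,U_n$ with $n$ as large as we wish and with $w$ disjoint paths from $X_0$ to $X_n$, where $X_i=N(U_i)$. Each of these paths $P$ starts in $U_i\cup X_i$ and ends outside $U_i$, so it meets $X_i$. Hence $|X_i|=w$, and $P$ has exactly one vertex $x_i(P)$ in $X_i$. The vertices of $P$ before $x_i(P)$ lie in $U_i$, and those after it lie outside $U_i\cup X_i$.

By Ramsey's theorem, passing to a subchain and truncating the paths, we may assume that for each $P$ the vertices $x_i(P)$ are either all equal or all distinct. Let $A$ be the set of vertices arising in the first case, and call the paths of the second kind \emph{rows}. Note that $X_i\setminus A\subseteq U_{i+1}$.

If there are no rows, then the sets $U_{i+1}\setminus U_i$ avoid $A$ and have all their outside neighbors in $A$. Taking one component of each, we conclude by Lemma~\ref{lem:petals}. So assume that there is a row.

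For $i<j$, let $H_{i,j}=G[(U_j\cup X_j)\setminus(U_i\cup A)]$. A \emph{link} in $H_{i,j}$ is a path of $H_{i,j}$ between two distinct rows, with no inner vertex on a row. A vertex $a\in A$ is \emph{attached} to a row $P$ in $H_{i,j}$ if there is a path from $a$ to $P$ with all vertices but $a$ in $H_{i,j}$ and no inner vertex on a row. By Ramsey's theorem again, we may assume that the linked pairs of rows and the attached pairs $(a,P)$ are the same for all $i<j$.

Choose a component $H$ of $H_{0,n}$ that contains a row. From now on we keep only the rows in $H$ and the vertices of $A$ with a neighbor in $H$, and we restrict each $H_{i,j}$ and $X_i$ accordingly. Let $\Gamma$ be the graph whose vertices are the rows and whose edges are the linked pairs. Then $\Gamma$ is connected, and each vertex of $A$ is attached to some row. Cutting a path of $H$ at its vertices on rows shows that
\begin{equation}\label{eq:dist}
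\mathrm{dist}_\Gamma(P,P')\le\mathrm{dist}_H(x,x')\quad\text{for all $x\in V(P)$ and $x'\in V(P')$.}
\end{equation}
We call the graphs $H_{i,i+1}$ \emph{slices}. Two consecutive slices share only a set $X_i\setminus A$, and non-consecutive slices are disjoint.

\medskip

\emph{Step 2: building cliques.}
Apply Lemma~\ref{lem:tokens} to $\Gamma$, and partition $X_i$ into
$$T_i=A\cup\{x_i(P):P\notin L\}\qquad\text{and}\qquad Y_i=\{x_i(P):P\in L\}.$$
We claim that there is an integer $m$, bounded in terms of $w$, such that $V(H_{i,i+m})\cup A$ contains disjoint, pairwise adjacent connected sets $Z_x\ni x$, for $x\in T_i$.

Start with $Z_x=\{x\}$, and identify each $x\in T_i\setminus A$ with the token on its row. We follow the sequence of moves of Lemma~\ref{lem:tokens} and grow the sets slice by slice. When we reach $X_j$, the set of the token currently on $P$ will contain $x_j(P)$. By default, a set is extended through a slice along its current row. In every second slice we may also perform one of the following operations.
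\begin{itemize}
\item To move a token from $P$ to an empty row $P'$, extend its set instead by a path from $x_j(P)$ to $x_{j+1}(P')$ in the slice. This path uses only $P$, $P'$ and a link between them.
\item If two tokens are on adjacent rows, add the interior of a link between these rows to the set of one of them. The two sets become adjacent.
\item If a token is on a row to which $a\in A$ is attached, add the interior of the corresponding path to the set of the token. This set becomes adjacent to $a$.
\end{itemize}
After a slice with no operation, the vertex $x_j(P')$ is unused for every empty row $P'$, so the sets stay disjoint. By Lemma~\ref{lem:tokens}(2), a bounded number of operations creates all required adjacencies, except those within $A$. We then stop the tokens. For each pair $a,a'\in A$, take a further slice disjoint from all slices used so far. It contains a connected set adjacent to both $a$ and $a'$, which we add to $Z_a$. This proves the claim. The same construction can be run backwards, in $V(H_{i-m,i})\cup A$.

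Let $p=m$ and $q=p+2h+6$. We may assume that $n\ge q+m$. Set
$$D=V(H_{p,q})\setminus(X_p\cup X_q).$$
This is a non-empty subset of $U_q$, and its neighborhood in $G$ is contained in $X_p\cup X_q$. Apply the claim backwards from $T_p$ and forwards from $T_q$. The two families of sets avoid $D$ and meet only in $A$. Contracting them shows that Observation~\ref{obs:clique} applies to $D$, $T_p$ and $T_q$. We prove that $D$ is strongly reducible.

The \emph{level} $\ell(v)$ of a vertex $v$ of $H_{p,q}$ is the least $i\ge0$ such that $v\in U_{p+i}\cup X_{p+i}$. Since $X_j\setminus A\subseteq U_{j+1}$, the levels of adjacent vertices differ by at most 1. The vertices of level 0 are those of $X_p\setminus A$, and all vertices of $X_q\setminus A$ have level $2h+6$. So no vertex of $D$ has neighbors in both of these sets. By~\eqref{eq:dist} and Lemma~\ref{lem:tokens}(1), a vertex of $D$ has at most 5 neighbors in $Y_p$, and likewise in $Y_q$. As $|T_p|,|T_q|\le\eta$, this gives (S1).

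\medskip

\emph{Step 3: permuting the colors.}
Let $c\colon V(G)\setminus D\to[k]$, and take $\psi,\iota,\iota'$ from Observation~\ref{obs:clique}. The injections $\iota$ and $\iota'$ agree on $\psi(A)$.

We can transform $\iota$ into $\iota'$ through injections by changing one value at a time. To give an argument $\alpha$ the value $\iota'(\alpha)$, first move the other argument holding this value, if there is one, to an unused color. This never disturbs an argument that already has its final value, and it takes at most $2h$ changes in total. So there are injections $\iota_0,\ldots,\iota_{2h+6}\colon[h]\to[k]$ such that the first four equal $\iota$, the last four equal $\iota'$, all agree on $\psi(A)$, and consecutive ones differ in at most one argument.

Color each $v\in D$ with $\varphi(v)=\iota_{\ell(v)}(\psi(v))$. The same formula gives $c(v)$ for $v\in(T_p\cup T_q)\setminus A$, and $c(a)=\iota_j(\psi(a))$ for all $a\in A$ and all $j$. If $\alpha\ne\beta$, then $\iota_j(\alpha)\ne\iota_{j+1}(\beta)$, because the two injections agree on $\alpha$ or on $\beta$. Hence no edge inside $D$, or between $D$ and $T_p\cup T_q$, is monochromatic.

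\medskip

\emph{Step 4: repairing the two ends.}
It remains to treat the edges from $D$ to $Y_p\cup Y_q$. We use spare colors, in the spirit of Albertson~\cite{Alb}. We describe the repair at $Y_p$; the one at $Y_q$ is the same, with $\iota'$ in place of $\iota$.

Assign a color $\sigma(y)\notin\iota([h])$ to each $y\in Y_p$ as follows. If $c(y)\notin\iota([h])$, set $\sigma(y)=c(y)$. Then consider the other vertices $y\in Y_p$ in turn, and choose $\sigma(y)$ distinct from the values already assigned within distance 3 of $y$ in $H$. By~\eqref{eq:dist} and Lemma~\ref{lem:tokens}(1), there are at most 6 such values, so this is possible.

Each $v\in D$ that has a neighbor $y\in Y_p$ with $c(y)=\varphi(v)$ chooses one such $y$, and is recolored with $\sigma(y)$. Such a vertex $v$ has level 1, so $c(y)\in\iota([h])$. We check that no neighbor $u$ of $v$ has color $\sigma(y)$.
\begin{itemize}
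\item If $u\in D\cup T_p$ is not recolored, then its color is in $\iota([h])$.
\item If $u\in Y_p$, then either $c(u)\in\iota([h])$, or $u\neq y$ and $c(u)=\sigma(u)\ne\sigma(y)$.
\item If $u$ is recolored with $\sigma(y')$, then $y'\ne y$ since $\varphi(u)\ne\varphi(v)$. The vertices $y$ and $y'$ are within distance 3, so $\sigma(y')\ne\sigma(y)$.
\end{itemize}
The repair at $Y_q$ only changes vertices of level at least $2h+5$, so the two repairs do not interact. We have obtained a completion of $c$.

Finally, let $v\in D$. If $\ell(v)\le2$, then each color on $v$ or on a neighbor of $v$ is in $\iota([h])$, or equals $\sigma(y)$ for some $y\in Y_p$ within distance 2 of $v$ in $H$. These vertices $y$ are pairwise within distance 4, so there are at most 9 of them. Not counting the color of $v$, at most $h+8$ colors appear on its neighbors. The same holds if $\ell(v)\ge2h+4$. In the remaining case, the colors of the neighbors of $v$ lie in the images of three consecutive injections, so there are at most $h+2$ of them. This proves (S2).
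\end{proof}

We record a consequence for parts of bounded treewidth.

\begin{cor}\label{cor:tw}
For every $w$ there is an integer $\mu$ such that if $G\in\G$ and $U\subseteq V(G)$ satisfy $|N(U)|\le w$ and $|U|>\mu$, and $G[U]$ has treewidth at most $w$, then $U$ contains a reducible set.
\end{cor}

\begin{proof}
Take a rooted tree-decomposition of $G[U]$ of width at most $w$ in which each node has at most two children. Let $U_t$ be the set of vertices that appear in bags below the node $t$ but not in the bag of $t$. Then $|N(U_t)|\le2w+1$. Walk from the root to a leaf, always choosing the child $s$ of the current node $t$ with $|U_s|$ largest. We have $U_s\subseteq U_t$ and $|U_s|\ge|U_t|/2-w-1$. The first set has size at least $|U|-w-1$ and the last one is empty. If $\mu$ is large, these sets contain a $(2w+1)$-chain long enough for Lemma~\ref{lem:chain}.
\end{proof}

\section{The linear bound -- Proof of Theorem~\ref{thm:linear}}\label{sec:linear}

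In a tree-decomposition $(T,(V_t)_{t\in V(T)})$ of $G$, the sets $V_s\cap V_t$ with $st\in E(T)$ are the \emph{adhesion sets}. The \emph{torso} at $t$ is obtained from $G[V_t]$ by turning $V_s\cap V_t$ into a clique for each neighbor $s$ of $t$.

For $a\ge1$, a graph $\hat G$ is \emph{$a$-almost-embeddable} if it has a set $A$ of at most $a$ vertices such that $\hat G-A=G_0\cup G_1\cup\cdots\cup G_s$, where $s\le a$ and the following hold.
\begin{itemize}
\item $G_0$ is embedded in a surface of Euler genus at most $a$.
\item The \emph{vortices} $G_1,\ldots,G_s$ are pairwise disjoint. There are disjoint closed disks $\Delta_1,\ldots,\Delta_s$ in the surface such that $\Delta_i$ meets $G_0$ exactly in $V(G_0)\cap V(G_i)$, and these vertices lie on its boundary.
\item If $u_1,\ldots,u_r$ are these vertices in their order around $\Delta_i$, then $G_i$ has a path-decomposition $(W_1,\ldots,W_r)$ with $u_j\in W_j$ and $|W_j|\le a$ for all $j$.
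\end{itemize}

\begin{thm}[Robertson and Seymour~\cite{RS}]\label{thm:rs}
For every proper minor-closed class $\G$ there is an integer $a$ such that every graph of $\G$ has a tree-decomposition whose torsos are $a$-almost-embeddable.
\end{thm}

We fix this $a$. By Euler's formula, $a$-almost-embeddable graphs have bounded degeneracy. So their cliques have size $O(1)$, and their number of cliques is at most linear in their number of vertices. The main step is to bound the size of one torso.

\begin{prop}\label{prop:torso}
Let $G\in\G$, and let $B\subseteq V(G)$ meet every reducible set. Let $V\subseteq V(G)$, and call the components of $G-V$ \emph{flaps}. Suppose that $\hat G\supseteq G[V]$ is an $a$-almost-embeddable graph with vertex set $V$ in which the neighborhood of each flap is a clique. Let $B_0$ be the union of $B\cap V$ and of the neighborhoods of the flaps that meet $B$. Then $|V|=O(|B_0|+1)$.
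\end{prop}

\begin{proof}
Let $A,G_0,\ldots,G_s$ be as in the definition. We may assume that $G_0$ is non-empty.

\medskip

\emph{Step 1: deep vertices.}
For each vortex, add to $G_0$ the edges $u_ju_{j+1}$. Then add one new vertex $o$, adjacent to the vertices $u_j$ of all vortices. Using at most one handle per vortex, this graph embeds in a surface of Euler genus at most $3a$. By adding further edges, we obtain a connected graph $J$, possibly with loops and parallel edges, that has a cellular embedding of Euler genus at most $3a$ in which all faces have length at most 3.

A vertex of $G_0$ is \emph{deep} if its distance from $o$ in $J$ is at least 3. Neither a deep vertex nor any of its neighbors in $\hat G-A$ lies in a vortex. In particular, a clique of $\hat G-A$ that contains a deep vertex is a clique of $G_0$. Let $M$ be the set of vertices of $V\setminus A$ that are not deep.

Let $A'$ be the vertex set of the largest subgraph of $G_0$ of minimum degree at least 7, or the empty set if there is none. Euler's formula gives $|A'|\le6a$. The graph $G_0-A'$ is 6-degenerate, so its cliques have size at most 7. A flap with a deep neighbor thus has at most 7 neighbors outside $A\cup A'$. By Lemma~\ref{lem:petals}, only $O(1)$ such flaps avoid $B$. Let $B_1$ be the union of their neighborhoods with $B_0\cup A'$, and let $b=|B_1|+1=O(|B_0|+1)$. By construction,
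\begin{equation}\label{eq:flap}
\text{a flap with a neighbor outside $B_1$ avoids $B$ and has no deep neighbor.}
\end{equation}

In particular, if $v\notin B_1$ is deep, then each neighbor of $v$ in $G$ is in $A$ or is a neighbor of $v$ in $G_0$. By Lemma~\ref{lem:petals} applied to single vertices, only $O(1)$ such vertices $v$ have degree at most 6 in $G_0$. So $G_0$ has $O(|M|+b)$ vertices of degree at most 6. Since $\sum_v(\deg_{G_0}(v)-6)\le6a$, it also has $O(|M|+b)$ vertices of larger degree. Hence $|V|=O(|M|+b)$.

It is therefore enough to prove that $|M|=O(b)$. We assume that $|M|/b$ exceeds a sufficiently large constant, and we find a reducible set disjoint from $B$.

\medskip

\emph{Step 2: cutting the surface.}
Define the \emph{shadow} of $v\in V\setminus A$ by $\sh(v)=\{u_j:v\in W_j\}$ if $v$ lies in a vortex, and by $\sh(v)=\{v\}$ otherwise. Shadows are connected in $J$, and each vertex of $J$ lies in at most $a$ shadows. If two vertices are adjacent in $\hat G-A$, then their shadows intersect or are adjacent in $J$. The shadow of a vertex of $M$ contains no deep vertex.

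For each $v\in V\setminus A$, choose a face $f(v)$ of $J$ incident with a vertex of $\sh(v)$. The \emph{weight} of a face is the number of vertices of $M$ that chose it. Each face has weight at most $3a$.

We now use fundamental cycles of a breadth-first search tree, following Lipton and Tarjan~\cite{LT} and, for general surfaces, Eppstein~\cite{Epp}. Let $F$ be such a tree of $J$, rooted at $o$. The duals of the edges outside $F$ contain a spanning tree $F^*$ of the dual graph. We identify edges with their duals. The tree $F^*$ has maximum degree at most 3. By Euler's formula, at most $3a$ edges lie in neither $F$ nor $F^*$. \emph{Mark} the faces incident with these edges, the faces $f(v)$ for $v\in B_1\setminus A$, and one arbitrary face. There are $O(b)$ marked faces.

Let $w=11a$, and let $\lambda$ be a large constant. We claim that there are edges $e_0,\ldots,e_\lambda$, in this order on a path of $F^*$, with the following property. For each $i\in[\lambda]$, the component $\tau_i$ of $F^*-\{e_0,\ldots,e_\lambda\}$ between $e_{i-1}$ and $e_i$ has no marked face and has total weight more than $w$.

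To see this, delete from $F^*$ the marked faces and the nodes of degree 3 of the minimal subtree containing them. This deletes $O(b)$ nodes and leaves $O(b)$ components, each joined to the rest of $F^*$ by one or two edges. As $|M|/b$ is large, some component has large weight. Root it at an end of one of these edges, and walk down, always entering the heaviest subtree. At each step the weight $\omega$ of the current subtree is replaced by a weight between $(\omega-3a)/2$ and $\omega$, and it is at most $3a$ at the end. So the walk contains $2\lambda+2$ edges with weight more than $w$ between any two consecutive ones. The second edge leaving the component, if it exists, is attached between at most one such pair. Hence either the first or the last $\lambda+1$ edges satisfy the claim.

Let $Q_i$ be the set of vertices on the two paths of $F$ from $o$ to the ends of $e_i$. For $1\le i\le j\le\lambda$ and $\tau=\tau_i\cup\cdots\cup\tau_j$,
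\begin{equation}\label{eq:bd}
\text{a vertex incident with faces both in and outside $\tau$ lies in $Q_{i-1}\cup Q_j$.}
\end{equation}
Indeed, the edges having a face of $\tau$ on exactly one side form a subgraph of $J$ with even degrees. As $\tau$ has no marked face, this subgraph is contained in $F+e_{i-1}+e_j$. So it is contained in the union of the fundamental cycles of $e_{i-1}$ and $e_j$.

Each $Q_i$ has at most 5 vertices that are not deep, including $o$. By the sunflower lemma we may pass to a subsequence of the edges $e_i$, merging the sets $\tau_i$ accordingly, so that every vertex that is not deep lies either in all the sets $Q_i$ or in at most one. We may assume that the remaining length $\lambda$ is still large enough for Lemma~\ref{lem:chain} with our value of $w$.

\medskip

\emph{Step 3: finding a chain.}
Let $S$ be the set of deep vertices that, for some $i\in[\lambda]$, are incident with faces both in and outside $\tau_i$. For $0\le i\le\lambda$, let $I_i$ be the set of vertices of $J$ all of whose incident faces are in $\tau_1\cup\cdots\cup\tau_i$, excluding the vertices of $Q_0$ that are not deep. Let
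$$V_i=\{v\in V\setminus(A\cup S):\sh(v)\subseteq I_i\},$$
and let $U_i$ be the union of $V_i$ and of all flaps with a neighbor in $V_i$. These sets are nested. The marking ensures that $V_i$ avoids $B_1$. So $U_i$ avoids $B$, by~\eqref{eq:flap}.

We show that $U_0,\ldots,U_\lambda$ is a $w$-chain in $G-S$. Let $E_i$ be the set of vertices of $Q_0\cup Q_i$ that are not deep. At most $10a$ shadows meet $E_i$, and~\eqref{eq:bd} gives $N_J(I_i)\subseteq S\cup E_i$.

Let $x$ be in the neighborhood of $U_i$ in $G-S$. Then $x\in V$. Since the neighborhood of each flap is a clique of $\hat G$, the vertex $x$ is adjacent in $\hat G$ to a vertex of $V_i$. If $x\notin A$, then $\sh(x)$ meets $I_i\cup N_J(I_i)$ and is not contained in $I_i$. It is connected and avoids $S$, so it meets $E_i$. Thus $U_i$ has at most $a+10a=w$ neighbors in $G-S$.

Next, let $i\ge 1$. More than $w$ vertices $v\in M$ have $f(v)\in\tau_i$, and none of them lies in $V_{i-1}$. Choose one whose shadow avoids $E_i$. By~\eqref{eq:bd}, a vertex of $\sh(v)$ incident with $f(v)$ lies in $I_i$. As $\sh(v)$ is connected and avoids $S\cup E_i$, it is contained in $I_i$. So $v\in V_i$, and $U_{i-1}\neq U_i$.

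By Lemma~\ref{lem:chain}, some $D\subseteq U_\lambda$ is strongly reducible in $G-S$.

\medskip

\emph{Step 4: putting $S$ back.}
Let $Z$ be the set of vertices of $D$ with a neighbor in $S$. By~\eqref{eq:flap}, $Z\subseteq V_\lambda$. Since the vertices of $S$ are deep, no vertex of $Z$ lies in a vortex, and all edges between $Z$ and $S$ belong to $G_0$. It follows that $Z\subseteq I_\lambda$, and that $G[Z]$ is a subgraph of $G_0-A'$. In particular $G[Z]$ is 6-degenerate.

We claim that each $v\in Z$ has at most 12 neighbors in $S$. Each such neighbor shares a face of $J$ with $v$. A vertex of $S$ incident with a face of $\tau_i$ is also incident with a face outside $\tau_i$, so it lies in $Q_{i-1}\cup Q_i$ by~\eqref{eq:bd}. There are two cases.
\begin{itemize}
\item All faces at $v$ lie in one $\tau_i$. Then the neighbors of $v$ in $S$ lie on four shortest paths of $J$, and $v$ has at most 3 neighbors on each.
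\item The faces at $v$ lie in several of the $\tau_i$. As $v\notin S$, the vertex $v$ is not deep. As $v\in I_\lambda$, it is not in $Q_0$, and so it lies in at most one $Q_j$. By~\eqref{eq:bd} there is such a $j$, and the faces at $v$ lie in $\tau_j\cup\tau_{j+1}$. The neighbors of $v$ in $S$ therefore lie in $Q_{j-1}\cup Q_j\cup Q_{j+1}$. They are at distance exactly 3 from $o$, so there are at most 6 of them.
\end{itemize}

Together with (S1), the claim shows that $D$ satisfies (R1) in $G$. Now let $c\colon V(G)\setminus D\to[k]$, and color $D$ using (S2) in $G-S$. Each $v\in Z$ has a list of at least
$$k-(h+8)-12=7$$
colors that appear on none of its neighbors in $G$. Since $G[Z]$ is 6-degenerate, we can recolor it properly from these lists. The result is a completion of $c$ in $G$. So $D$ is a reducible set disjoint from $B$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
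If $G$ is non-empty then $V(G)$ is reducible, so we may assume that $B\ne\emptyset$. Take a tree-decomposition $(T,(V_t))$ as in Theorem~\ref{thm:rs}. Its adhesion sets are cliques of torsos, so they have size $O(1)$.

Assign each vertex of $B$ to a node whose bag contains it, and let $b_t$ be the number of vertices assigned to $t$. Let $d_t$ be the number of components of $T-t$ that contain a node $s$ with $b_s>0$. Let $R$ be the set of nodes with $b_t>0$ or $d_t\ge3$. Then $|R|\le2|B|$ and $\sum_{t\in R}d_t\le2|R|$.

Apply Proposition~\ref{prop:torso} to the torso at a node $t$. The corresponding set $B_0$ is covered by the $b_t$ vertices assigned to $t$ and by $d_t$ adhesion sets. Hence $|V_t|=O(b_t+d_t+1)$. It follows that
$$\sum_{t\in R}(|V_t|+1)=O(|B|),\qquad\text{and}\qquad|V_t|=O(1)\ \text{ for all }t\notin R.$$

It remains to count the vertices outside $B'=\bigcup_{t\in R}V_t$. For each component $T'$ of $T-R$, let $U(T')$ be the set of vertices outside $B'$ in the bags of $T'$. These sets are pairwise disjoint and non-adjacent. Each $T'$ is joined to $R$ by one or two edges, and $N(U(T'))$ is covered by the corresponding adhesion sets.

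Fewer than $|R|$ components are joined to $R$ by two edges; let each of them form its own group. Group the other components according to their neighbor $t\in R$ and their adhesion set, which is a clique of the torso at $t$. This torso has $O(|V_t|+1)$ cliques, so there are $O(|B|)$ groups in total.

For each group, the union $U$ of its sets $U(T')$ avoids $B$, has $O(1)$ neighbors, and induces a graph of treewidth $O(1)$. By Corollary~\ref{cor:tw}, $|U|=O(1)$. Therefore $|V(G)|=O(|B|)$.
\end{proof}

\section{Conclusion}

We have not tried to optimize the constant 27. Section~\ref{sec:chain} only uses that $k\ge h+7$, and Proposition~\ref{prop:torso} is not needed when all bags have bounded size. So for minor-closed classes of bounded treewidth, the same proof gives $\chi(\G)+7$ colors. With a single spare color, the gradual permutation in the proof of Lemma~\ref{lem:chain} still works, but our repairs near the boundary do not. This leaves the following question.

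\begin{qn}
Can the graphs of every proper minor-closed class $\G$ be colored with $\chi(\G)+1$ colors in $O(\log n)$ rounds?
\end{qn}

For list-coloring we lose the term $\eta(\G)$, because colors cannot be permuted and vertices with different lists cannot be identified. We do not know whether this loss is necessary.

\begin{qn}
Is there an absolute constant $c$ such that, for every $t$, the $K_t$-minor-free graphs can be $(\ch_t+c)$-list-colored in $O(\log n)$ rounds?
\end{qn}

\end{document}
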